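\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\tile}{\mathcal{T}}
\newcommand{\nexp}{\mathrm{NEXP}}
\newcommand{\pnexp}{\mathrm{P}^{\mathrm{NEXP}}}
\newcommand{\fpnexp}{\mathrm{FP}^{\mathrm{NEXP}}}
\newcommand{\fpnp}{\mathrm{FP}^{\mathrm{NP}}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\qacc}{q_{\mathrm{acc}}}
\newcommand{\St}{\mathsf{S}}
\newcommand{\Wa}{\mathsf{W}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}

\title{Translationally Invariant Constraint Optimization\\ by Packing Strips}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Aharonov and Irani: for a fixed set of nearest-neighbor tiling rules, computing the minimum cost of tiling an $N\times N$ grid, given $N$ in binary, is complete for $\fpnexp$. The original proof uses a Turing machine to lay out many parallel computations, and its hardest part shows that this machine survives faults. Our proof has no such machine. The rules pay one unit for each vertical strip that holds an accepting computation, so an optimal tiling packs in as many strips as will fit. This gives an exact formula for the minimum cost in terms of the space used by a nondeterministic machine. The theorem follows by choosing a machine whose use of space encodes the oracle answers.

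The same formula shows that the parity of the minimum cost is $\pnexp$-complete. It also raises the additive gap for which approximation is known to be $\nexp$-hard from $\Omega(N^{1/4})$ to $N^{1-\epsilon}$, for every $\epsilon>0$.
\end{abstract}

\section{Introduction}

Deciding whether a constraint satisfaction problem has a solution of cost below a given threshold is NP-complete. Krentel \cite{Kre88} showed that computing the optimal cost, when the constraints carry binary weights, is complete for $\fpnp$. In physical terms the optimal cost is the ground energy of a classical system. The systems studied in physics are usually \emph{translationally invariant}: one fixed interaction is repeated across a lattice, and an instance is specified by the size of the lattice alone.

Gottesman and Irani \cite{GI13} proved that the threshold problem in this setting is $\nexp$-complete in two dimensions. Aharonov and Irani \cite{AI23} then proved the analogue of Krentel's theorem, that computing the optimal cost is $\fpnexp$-complete. Theirs is the only proof we know of. It uses four layers of computation and a long analysis of how a Turing machine behaves when some of its steps are corrupted. Here we give a self-contained proof that never has to follow a corrupted computation.

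\subsection{Problem Definitions, Results and Main Challenge}

We use the definitions of \cite{AI23}. \emph{Tiling rules} $\tile=(T,\delta_H,\delta_V)$ consist of a finite set $T$ of tile types and two functions $\delta_H,\delta_V:T\times T\to\mathbb{Z}$. A tiling assigns a type to each cell of a grid. It pays $\delta_H(t,t')$ wherever $t$ is the left neighbor of $t'$, and $\delta_V(t,t')$ wherever $t$ is the upper neighbor of $t'$. No boundary conditions are imposed. We write $\lambda_0(\tile(N))$ for the least total cost of a tiling of the $N\times N$ grid.

\begin{definition}
{\sc $\tile$-FWT (Function Weighted Tiling).} Given $N$ in binary, compute $\lambda_0(\tile(N))$.
\end{definition}

\begin{theorem}[Main; \cite{AI23}]\label{th-function}
For some fixed tiling rules $\tile$, the problem $\tile$-FWT is $\fpnexp$-complete.
\end{theorem}

Hardness holds under Krentel's metric reductions, which make one query and use polynomial time before and after it. As in \cite{AI23}, the value of the function being reduced is read from the low-order bits of the cost.

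The challenge is that this value has polynomially many bits, while each constraint has constant weight. The cost must therefore be a sum of exponentially many small contributions. A tiling that breaks a few rules must not be able to disturb many of them.

Our method also gives the other two theorems of \cite{AI23}, the first in a stronger form.

\begin{definition}
{\sc $(\tile,g)$-GWT (Gapped Weighted Tiling).} Given $N,a,b$ in binary with $b-a\ge g(N)$, distinguish $\lambda_0(\tile(N))\le a$ from $\lambda_0(\tile(N))\ge b$.
\end{definition}

\begin{theorem}\label{th-gapped}
For some fixed tiling rules $\tile$, the problem $(\tile,N^{1-\epsilon})$-GWT is $\nexp$-complete for every $0<\epsilon<1$.
\end{theorem}

\begin{definition}
{\sc $\tile$-PWT (Parity Weighted Tiling).} Given $N$ in binary, decide whether $\lambda_0(\tile(N))$ is odd.
\end{definition}

\begin{theorem}[\cite{AI23}]\label{th-parity}
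For some fixed tiling rules $\tile$, the problem $\tile$-PWT is $\pnexp$-complete.
\end{theorem}

\subsection{Proof Overview}

Fix a nondeterministic machine $A$. Our tiles can form vertical walls, at any positions they like. The strip between two walls can be filled without a fault exactly when $A$ accepts $N$, the height of the grid, within the time and space that the strip provides. Each wall earns $1$ and each fault costs at least $2$. A fault touches at most two strips, so faults never make a profit. The best a tiling can do is to repeat the narrowest fault-free strip. If that strip has width $w$, then
\[
\lambda_0(\tile(N))=-4N-\lceil N/w\rceil .
\]

Krentel's argument expresses the output of an oracle machine as the low-order bits of the largest integer $u$ that a nondeterministic machine can certify. We let $A$ certify some $u$ and then walk about $N/u$ cells to the right before accepting. A larger $u$ gives a narrower strip, and the narrowest one has $\lceil N/w\rceil$ equal to the largest certifiable $u$.

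In \cite{AI23} the strips have different jobs. They must be created with prescribed widths, even in the presence of faults, and they must agree on the oracle answers. Here every strip does the whole job by itself, so neither requirement arises.

\subsection{Discussion, Related Work, and Open Problems}

Several ingredients are borrowed. Running independent computations in vertical strips, each contributing a constant to the cost, is from \cite{AI23}. Turning the side of the grid into an input with a binary counter, and using negative weights to control an open boundary, are from \cite{GI13}. The simulation of machines by Wang tiles is classical \cite{Ber66,Rob71}. Lemma~\ref{lem-krentel} is the argument of \cite{Kre88}.

The closest precedent for our packing is the marker Hamiltonian of Bausch, Cubitt, Lucia and P\'erez-Garc\'ia \cite{BCLP20}; see \cite{BCW21} for a two-dimensional version. Its ground state cuts a quantum spin chain into segments just long enough for a machine to halt, and the energy reveals whether the machine halts at all. The idea of letting energy minimization choose the length of the tape is theirs. What we add is a classical version in which the reward is the same integer for every width and the minimum cost is known exactly, so that the \emph{number} of strips can carry the output of an oracle computation. The link between periods of tilings and nondeterministic space also appears in work of Jeandel and Vanier \cite{JV10}.

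The exponent in Theorem~\ref{th-gapped} is essentially optimal. Cutting an $NK\times NK$ grid into $N\times N$ squares shows that $|\lambda_0(\tile(NK))-K^2\lambda_0(\tile(N))|=O(K^2N)$. Exchanging the roles of $N$ and $K$ and letting $K$ grow gives $\lambda_0(\tile(N))=\rho N^2+O(N)$ for a constant $\rho$. With $O(\log N)$ bits of $\rho$ as advice, one can solve GWT for any gap $\omega(N)$. Such a gap therefore cannot be $\nexp$-hard unless $\nexp\subseteq\mathrm{P}/\poly$. We do not know whether a gap of $\Omega(N)$ can be.

\subsection{Paper Outline}

Section~\ref{sec-tiles} constructs the strips, and Section~\ref{sec-cost} assigns the costs and finds the optimum. Sections~\ref{sec-GWT}, \ref{sec-FWT} and~\ref{sec-PWT} treat the gapped, function and parity problems. The main theorem does not depend on Section~\ref{sec-GWT}.

\section{Tilings and Turing Machines}\label{sec-tiles}

Let $A$ be a nondeterministic Turing machine with one tape, whose cells are numbered $1,2,\dots$. Its alphabet $\Gamma$ contains $0$, $1$ and the blank $\#$. It starts on cell $1$ in state $q_0$, with an integer $N$ on the tape in binary, least significant bit first, followed by blanks. Every transition moves the head left or right, and a branch that moves off the tape dies. There are no transitions out of the accepting state $\qacc$.

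\begin{definition}{\bf [Width]}
The \emph{width} of a computation is the least $w$ such that the input and all positions of the head lie in cells $1,\dots,w-1$. Let $w_A(N)$ be the least width of a computation of $A$ that accepts $N$ in fewer than $N$ steps, or $\infty$ if there is none.
\end{definition}

\subsection{The Tiles}

Every tile has a color on each of its four sides. A \emph{work tile} is any pair consisting of a counter tile and a machine tile from the tables below, and its colors are the corresponding pairs of colors.

The counter layer runs downward. Its top and bottom colors are digits, and its left and right colors are carries.
\begin{center}
\begin{tabular}{|l|c|c|c|c|}
\hline
Counter tile & top & left & bottom & right\\
\hline
for $a\in\{0,1,\#\}$ & $a$ & $0$ & $a$ & $0$\\
for $a\in\{0,\#\}$ & $a$ & $1$ & $1$ & $0$\\
 & $1$ & $1$ & $0$ & $1$\\
\hline
\end{tabular}
\end{center}

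The machine layer runs upward. A color $q/a$ stands for a head in state $q$ reading $a$. A color $\overrightarrow{q}$ or $\overleftarrow{q}$ is a \emph{signal} that passes the head to a neighbor, and $-$ means no signal. Here $a$ ranges over $\Gamma$ and $q$ over the states.
\begin{center}
\begin{tabular}{|l|c|c|c|c|}
\hline
Machine tile & top & left & bottom & right\\
\hline
copy & $a$ & $-$ & $a$ & $-$\\
move, for each transition $(q,a)\to(q',a',R)$ & $a'$ & $-$ & $q/a$ & $\overrightarrow{q'}$\\
move, for each transition $(q,a)\to(q',a',L)$ & $a'$ & $\overleftarrow{q'}$ & $q/a$ & $-$\\
receive from the left & $q/a$ & $\overrightarrow{q}$ & $a$ & $-$\\
receive from the right & $q/a$ & $-$ & $a$ & $\overleftarrow{q}$\\
wait & $\qacc/a$ & $-$ & $\qacc/a$ & $-$\\
\hline
\end{tabular}
\end{center}

There are also two \emph{wall tiles}, which use two new colors, \textsf{wall} and \textsf{start}.
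\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
Wall tile & top & left & bottom & right\\
\hline
$\Wa$ & \textsf{wall} & $(0,-)$ & \textsf{wall} & $(1,-)$\\
$\St$ & \textsf{wall} & $(0,-)$ & \textsf{start} & $(1,\overrightarrow{q_0})$\\
\hline
\end{tabular}
\end{center}

The \emph{floor tiles} are $\St$ and the work tiles with bottom color $(a,a)$ for some $a\in\{0,1,\#\}$. Finally, we add a marked copy of $\Wa$, and a marked copy of every work tile with top color $(\#,a)$ or $(\#,\qacc/a)$ for some $a\in\Gamma$. These copies are the \emph{ceiling tiles}. They have the same colors as the originals, and the mark only serves to ensure that no tile is both a floor tile and a ceiling tile. This completes the set $T$.

\begin{definition}{\bf [Faults and Strips]}
A \emph{fault} in a tiling of a rectangle is one of the following:
\begin{itemize}
\item two adjacent tiles whose colors differ on their common side;
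\item a tile in the bottom row that is not a floor tile;
\item a tile in the top row that is not a ceiling tile.
\end{itemize}
A \emph{strip of width $w\ge1$} is a tiling with $N$ rows and with columns $0,\dots,w$, whose bottom row has $\St$ in columns $0$ and $w$ and nowhere else.
\end{definition}

\subsection{Fault-Free Strips}

\begin{lemma}\label{lem-strip}{\bf [Strips are Computations]}
Let $N\ge2$. A fault-free strip of width $w$ exists if and only if $w\ge w_A(N)$. In such a strip, columns $0$ and $w$ have the same colors.
\end{lemma}

\begin{proof}
Consider a fault-free strip. Only $\Wa$ and its copy fit above a wall tile, and only work tiles (marked or not) fit above a work tile. So columns $0$ and $w$ each consist of $\St$ with $\Wa$'s above it, and the columns between them consist of work tiles.

In the counter layer, the walls feed a carry $1$ into the left end of every row and require a carry $0$ at the right end. Hence if the top of a row spells $j$ in binary, padded with blanks, then its bottom spells $j+1$, and $j+1$ fits between the walls. The top of the strip is blank, which represents $0$. The bottom of the strip therefore spells $N$. Since the bottom row consists of floor tiles, the machine layer also spells $N$ there, with no head.

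In the machine layer, only move tiles and $\St$ emit signals. A tile adjacent to an emitted signal must receive it, and every receive tile needs an adjacent emitter. In the bottom row, the left $\St$ sends $q_0$ to cell $1$ and all other cells copy. So the top of this row is the initial configuration of $A$ on input $N$. In the higher rows the walls neither emit nor receive. Suppose the bottom of such a row is a configuration of $A$. The tile above the head either waits, or makes a move that is received by an adjacent work tile. All other tiles copy. So the top of the row is a successor configuration, or the same accepting configuration. The ceiling tiles force the last configuration to be accepting. Thus $A$ accepts $N$ in at most $N-1$ steps within cells $1,\dots,w-1$, and $w\ge w_A(N)$.

Conversely, suppose such a computation exists. Build the two walls, and count from $0$ to $N$ down the counter layer. Write the computation up the machine layer, waiting after it accepts. Use marked copies in the top row only. The resulting strip has no faults.
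\end{proof}

\section{Analysis of the Cost: Packing the Strips}\label{sec-cost}

Define a potential on tile types by
\[
\phi(t)=\begin{cases}
-3 & \text{if } t=\St,\\
-2 & \text{if $t$ is any other floor tile},\\
+2 & \text{if $t$ is a ceiling tile},\\
\phantom{+}0 & \text{otherwise}.
\end{cases}
\]
The tiling rules $\tile_A=(T,\delta_H,\delta_V)$ are
\begin{align*}
\delta_H(t,t')&=2\cdot[\text{right color of } t\ne\text{left color of } t'],\\
\delta_V(t,t')&=2\cdot[\text{bottom color of } t\ne\text{top color of } t']+\phi(t')-\phi(t),
\end{align*}
where a bracket is $1$ if its condition holds and $0$ otherwise.

\begin{lemma}\label{lem-cost}{\bf [Cost of a Tiling]}
A tiling of the $N\times N$ grid with $F$ faults and with $k$ tiles $\St$ in its bottom row costs at least $-4N-k+2F$. Equality holds if $F=0$.
\end{lemma}

\begin{proof}
Each color mismatch costs $2$. In a column with bottom tile $s$ and top tile $t$, the potential terms telescope to $\phi(s)-\phi(t)$. By the definition of $\phi$,
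\begin{align*}
\phi(s)&\ge-2-[s=\St]+2\cdot[s\text{ is not a floor tile}],\\
-\phi(t)&\ge-2+2\cdot[t\text{ is not a ceiling tile}],
\end{align*}
with equality when $s$ is a floor tile and $t$ is a ceiling tile. Now sum over the $N$ columns.
\end{proof}

\begin{lemma}\label{lem-pack}{\bf [Packing Lemma]}
Let $N\ge2$ and $w=w_A(N)$. If $w$ is finite, then
\[
\lambda_0(\tile_A(N))=-4N-\lceil N/w\rceil .
\]
If $w=\infty$, then $\lambda_0(\tile_A(N))\ge-4N-1$.
\end{lemma}

\begin{proof}
For the upper bound, take a fault-free strip of width $w$ from Lemma~\ref{lem-strip}. Repeat its columns $0,\dots,w-1$ periodically and stop after $N$ columns. Columns $0$ and $w$ have the same colors, and nothing is required at the right edge of the grid, so this tiling has $F=0$. It has $k=\lceil N/w\rceil$, and Lemma~\ref{lem-cost} gives its cost.

For the lower bound, take any tiling. Consecutive tiles $\St$ in its bottom row delimit strips, at least $k-1$ in all, whose widths add up to at most $N-1$. Each column lies in at most two of these strips, and hence so does each fault. So at least $k-1-2F$ strips are fault-free. By Lemma~\ref{lem-strip} each of them has width at least $w$. For finite $w$ this gives
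\[
k-2F\le1+\lfloor(N-1)/w\rfloor=\lceil N/w\rceil ,
\]
and for $w=\infty$ it gives $k-2F\le1$. Lemma~\ref{lem-cost} completes the proof.
\end{proof}

The rest of the paper only chooses the machine $A$. We write $(s)_2$ for the integer whose binary expansion is the string $s$, with the most significant bit first.

\section{$N^{1-\epsilon}$-Gapped Weighted Tiling is $\nexp$-complete}\label{sec-GWT}

\begin{proof}[Proof of Theorem~\ref{th-gapped}]
The problem is in $\nexp$, since one can guess a tiling and compare its cost with $a$.

For hardness, let $V$ be a nondeterministic exponential-time machine for a $\nexp$-complete language $L$. On input $(1x10\cdots0)_2$, the machine $A$ extracts $x$ and runs $V$ on it. Given $\epsilon$, let $c=\lceil2/\epsilon\rceil$ and map $x$ to $N=(1x10^{cm})_2$. Here $m$ is a polynomial in $|x|$, large enough that the time and width of $A$ on input $N$ are at most $2^m$.

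By Lemma~\ref{lem-pack}, the minimum cost is at most $a=-4N-N/2^m$ if $x\in L$, and at least $b=-4N-1$ if $x\notin L$. Since $N^\epsilon\ge2^{2m}\ge2^{m+1}$, we have $b-a\ge2N^{1-\epsilon}-1\ge N^{1-\epsilon}$.
\end{proof}

\section{Function Weighted Tiling is $\fpnexp$-complete}\label{sec-FWT}

\subsection{Containment}

For fixed $\tile$, the set of pairs $(N,a)$ with $\lambda_0(\tile(N))\le a$ is in $\nexp$. The minimum cost is an integer of absolute value $O(N^2)$, so binary search finds it with $O(\log N)$ queries.

\subsection{Hardness}

Let $f\in\fpnexp$, with its values encoded as non-negative integers. Let $M$ compute $f$ with an oracle $L\in\nexp$, and let $V$ be a one-tape nondeterministic exponential-time machine for $L$. By adding a clock, we may assume that $M$ runs in polynomial time whatever answers it receives.

For an input $x$, choose $m\ge|x|$, polynomial in $|x|$, so that for all possible answers:
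\begin{itemize}
\item $M$ halts on $x$ within $m$ steps, with output less than $2^m$;
\item $V$ halts within $2^m$ steps on every query that $M$ makes.
\end{itemize}
These conditions remain true if $m$ is increased.

For $z\in\{0,1\}^m$, run $M$ on $x$ and answer its $j$th query with $z_j$, where $1$ means \emph{yes}. Let $y(z)$ be the output, and put
\[
u(z)=2^m\cdot(1z)_2+y(z),\qquad\text{so that}\qquad 2^{2m}\le u(z)<2^{2m+1}.
\]
Call $z$ \emph{certifiable} if, for every $j$ with $z_j=1$, this run makes a $j$th query and that query belongs to $L$. Let $u^*$ be the maximum of $u(z)$ over all certifiable $z$.

\begin{lemma}\label{lem-krentel}{\bf [The Maximum Encodes the Output]}
$f(x)=u^*\bmod2^m$.
\end{lemma}

\begin{proof}
Let $z^*$ list the true oracle answers, padded with zeros. It is certifiable, and $y(z^*)=f(x)$. Let $z\ne z^*$ be certifiable, and let $j$ be the first position where the two strings differ. Their runs agree until the $j$th answer is given. If $z_j=1$, the true run thus makes a $j$th query that lies in $L$, so $z^*_j=1$ as well, a contradiction. Hence $z_j=0$ and $z^*_j=1$. Since $y(z)<2^m$, it follows that $u(z)<u(z^*)$. So $u^*=u(z^*)$.
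\end{proof}

The reduction maps $x$ to
\[
N=(1x10^{5m})_2 .
\]
Note that $N>2^{5m}$ and $\log N=O(m)$. On this input the machine $A$ works in two stages.

\begin{description}
\item[Stage 1.] Read $x$ and $m$ from $N$. Guess $z\in\{0,1\}^m$ and simulate $M$ on $x$ with answers $z$. For each $j$ with $z_j=1$, reject unless there is a $j$th query and a run of $V$ accepts it. Compute $d=\lceil N/u(z)\rceil$.
\item[Stage 2.] Write $d$ in binary at the left end of a fresh track. While this counter is positive, decrement it and shift it one cell to the right. Then accept.
\end{description}

Stage 1 can succeed with guess $z$ exactly when $z$ is certifiable. It takes $2^m\poly(m)$ steps: there are at most $m$ runs of $V$, each on a track that is erased afterwards, and the remaining work is polynomial in $m$. Stage 2 takes $O(dm)$ steps, and the rightmost cell it visits lies between $d$ and $d+O(m)$.

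Since $A$ reads $m$ from its input, the constants in these bounds depend only on $M$ and $V$. By adding a constant to $m$, we may therefore assume that $m$ is large enough for the estimates below.

\begin{lemma}\label{lem-width}{\bf [The Narrowest Strip]}
$\lceil N/w_A(N)\rceil=u^*$.
\end{lemma}

\begin{proof}
Every accepting computation guesses a certifiable $z$ and visits cell $d$. Its width is therefore at least $N/u(z)\ge N/u^*$.

Now take an accepting computation with $u(z)=u^*$. Its running time is
\[
2^m\poly(m)+O(mN/2^{2m})<N .
\]
Stage 1 is too short to reach cell $d$, because $d\ge N/u^*>2^{3m-1}$. So the width is at most $N/u^*+O(m)$. This is less than $N/(u^*-1)$, since
\[
\frac{N}{u^*-1}-\frac{N}{u^*}>\frac{N}{(u^*)^2}>2^{m-2}.
\]
Thus $N/u^*\le w_A(N)<N/(u^*-1)$, which is the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-function}]
By Lemmas~\ref{lem-pack} and~\ref{lem-width}, $\lambda_0(\tile_A(N))=-4N-u^*$. Since $2^m$ divides $N$, Lemma~\ref{lem-krentel} gives
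\begin{equation}\label{eq-final}
f(x)=\bigl(-\lambda_0(\tile_A(N))\bigr)\bmod2^m .
\end{equation}
Both $N$ and $m$ can be computed from $x$ in polynomial time, so $f$ reduces to $\tile_A$-FWT.

To obtain rules that do not depend on $f$, fix a $\nexp$-complete language $L_0$. Let $U(\langle M\rangle,x,1^t)$ be the output of $M$ on $x$ with oracle $L_0$ if it halts within $t$ steps, and $0$ otherwise. Then $U\in\fpnexp$, and every $f\in\fpnexp$ has the form $f(x)=U(\langle M\rangle,x,1^{p(|x|)})$ for some machine $M$ and polynomial $p$. The rules $\tile$ constructed for $U$ therefore serve for every $f$.
\end{proof}

\section{Parity Weighted Tiling}\label{sec-PWT}

\begin{proof}[Proof of Theorem~\ref{th-parity}]
Use the rules $\tile$ of Theorem~\ref{th-function}. The problem is in $\pnexp$ because the minimum cost can be computed in $\fpnexp$. Given a language in $\pnexp$, let $f$ be its characteristic function. By \eqref{eq-final}, the minimum cost for the resulting $N$ is odd exactly when $f(x)=1$.
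\end{proof}

\end{document}
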